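\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}

\begin{document}

\title[The diameter of compact shrinking Ricci solitons]
{A short proof of the lower diameter bound for compact shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Futaki and Sano that a nontrivial compact shrinking Ricci soliton cannot have small diameter.
The eigenvalue estimates of the earlier proofs are replaced by the variation formulas for arc length along one geodesic and an explicit cubic polynomial.
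\end{abstract}

\keywords{shrinking Ricci soliton, diameter bound, second variation}
\subjclass{Primary 53C21, Secondary 53C20}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the universal lower diameter bound for compact shrinking Ricci solitons directly from the soliton equation.
These metrics, which go back to Hamilton \cite{Ham88}, move under the Ricci flow only by scaling and diffeomorphisms.
All manifolds below are connected and without boundary.

\begin{definition}
A complete Riemannian metric $g$ on $M^n$ is a \textbf{gradient shrinking Ricci soliton} if
\begin{equation}\label{soliton}
	R_{ij}+\nabla_i\nabla_j f=\gamma g_{ij}
\end{equation}
for a constant $\gamma>0$ and a smooth function $f$, called the potential function.
It is \textbf{nontrivial} if $f$ is not constant.
\end{definition}

\noindent
Equation (\ref{soliton}) is the case $X=\nabla f$ of $2\Ric(g)-2\gamma g+\mathcal L_Xg=0$.
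On a compact manifold every Ricci soliton is of gradient type \cite{Perelman}, and nontrivial ones occur only for $\gamma>0$ and $n\ge4$ (\cite{Ham93}, \cite{Ivey}).
We shall not need these facts.
We prove the theorem of Futaki and Sano \cite[Theorem 1.2]{FS} in the following slightly stronger form.

\begin{theorem}\label{main}
The diameter $d_g$ of a nontrivial gradient shrinking Ricci soliton (\ref{soliton}) on a compact manifold satisfies
\begin{equation}\label{bound}
	d_g\ \ge\ \sqrt{\frac6\gamma}\ >\ \frac{10\pi}{13\sqrt\gamma}.
\end{equation}
\end{theorem}

In other words, a compact gradient shrinking soliton with $\gamma d_g^2<6$ is Einstein.
For Einstein metrics the second variation of arc length gives Myers' upper bound $\gamma d_g^2\le(n-1)\pi^2$.
The same formula, with the end points allowed to move, will give the lower bound (\ref{bound}).

The earlier proofs rest on the observation in \cite{FS} that $-2\gamma$ is an eigenvalue of $\Delta_f=\Delta-\nabla f\cdot\nabla$, and their main part is an estimate for the first non-zero eigenvalue.
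Futaki and Sano obtain it by extending the gradient estimates and case analysis of Ling \cite{Ling}; see also \cite{CLR}.
Andrews and Ni \cite{AN} found a much shorter proof, which gives $\sqrt\gamma\,d_g\ge\sqrt{2/3}\,\pi$.
They control the modulus of continuity along the heat flow of $\Delta_f$, deduce a comparison with a Neumann eigenvalue problem on an interval, and estimate that eigenvalue by passing to the harmonic oscillator.
Futaki, Li and Li \cite{FLL} obtained $\sqrt\gamma\,d_g\ge2(\sqrt2-1)\pi$ from the same comparison theorem, which is also due to Chen and Wang \cite{CW1}, \cite{CW2} and to Bakry and Qian \cite{BQ}.

Our proof has two steps.
Normalize $\gamma=1$, and let $\omega$ be a function with $\omega(0)>0$ and $\omega'>0$ on $[0,d_g]$.
First we maximize $(f(y)-f(x))/\omega(d(x,y))$ over $M\times M$ and find that
$$
	4\omega''(r)-r\omega'(r)+2\omega(r)\ge0
$$
when $r$ is the distance between the two maximizing points.
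Then, if $d_g^2<6$, we write down a cubic $\omega$ for which this fails on all of $[0,d_g]$.

The technique of the first step is borrowed.
The variations we use are those of Andrews and Clutterbuck \cite{AC} and of \cite[Section 1]{AN}.
The idea of avoiding the heat flow, and of keeping the maximum off the diagonal by a comparison function which is positive at distance zero, is due to Ni \cite[Sections 5 and 6]{Ni}; see also Zhang and Wang \cite{ZW}.
Test functions of the distance appear earlier in the coupling method of \cite{CW1}, \cite{CW2}.
What we add is to apply this technique to the potential function itself, where the soliton equation evaluates the Laplacian and curvature terms exactly, and to finish with a polynomial identity.
The whole one-dimensional eigenvalue problem then drops out: there is no model eigenfunction to construct and prove monotone, and no model eigenvalue to estimate.
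Nor does the proof involve a gradient estimate, a parabolic equation, a limiting argument or a division into cases.

Section 2 contains the one identity for solitons that we need.
The first step is carried out in section 3 and the second in section 4.
A final remark, not used in the proof, shows that another choice of $\omega$ recovers the constants of \cite{AN} and \cite{FLL} as well.

\section{An identity for the potential function}

The following is a form of an identity of Hamilton \cite{Ham93}; compare \cite[Lemma 2.1]{FS}.

\begin{lemma}\label{identity}
If (\ref{soliton}) holds, then $\Delta f-|\nabla f|^2+2\gamma f$ is constant.
\end{lemma}

\begin{proof}
Let $R$ be the scalar curvature.
The trace of (\ref{soliton}) shows that $\nabla R=-\nabla\Delta f$.
Take the divergence of (\ref{soliton}), using the contracted second Bianchi identity and the Ricci identity.
This gives
\begin{align*}
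	0&=\tfrac12\nabla_iR+\nabla_i\Delta f+R_{ij}\nabla^jf\\
	 &=\tfrac12\nabla_i\Delta f+(\gamma g_{ij}-\nabla_i\nabla_jf)\nabla^jf
	  =\tfrac12\nabla_i\bigl(\Delta f+2\gamma f-|\nabla f|^2\bigr).\qedhere
\end{align*}
\end{proof}

\section{A two-point estimate}

In this section $(M,g)$ is a compact Riemannian manifold with distance function $d$, and $\omega$ is a smooth function on $\mathbb R$ such that
\begin{equation}\label{omega}
	\omega(0)>0,\qquad \omega'>0\ \text{ on }[0,d_g].
\end{equation}

\begin{proposition}\label{twopoint}
For any nonconstant smooth function $f$ on $M$ there are a constant $c>0$ and a unit speed geodesic $\sigma:[0,L]\to M$ with $0<L\le d_g$, whose end points $p=\sigma(0)$ and $q=\sigma(L)$ satisfy
\begin{align}
	f(q)-f(p)&=c\,\omega(L),\label{order0}\\
	\nabla f&=c\,\omega'(L)\,\dot\sigma\quad\text{at both $p$ and $q$},\label{order1}\\
	\Delta f(q)-\Delta f(p)&\le4c\,\omega''(L)-c\,\omega'(L)\int_0^L\Ric(\dot\sigma,\dot\sigma)\,dt.\label{order2}
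\end{align}
\end{proposition}

\begin{proof}
By (\ref{omega}) the function
$$
	\frac{f(y)-f(x)}{\omega(d(x,y))}
$$
is continuous on $M\times M$.
Let $c$ be its maximum, attained at $(x,y)=(p,q)$.
Since $f$ is not constant, $c>0$ and so $p\ne q$.
Let $\sigma:[0,L]\to M$ be a unit speed minimizing geodesic from $p$ to $q$.
Then (\ref{order0}) holds.

Given a smooth vector field $V$ along $\sigma$, let $\ell(s)$ be the length of the curve $\sigma_s(t)=\exp_{\sigma(t)}(sV(t))$.
The end points of $\sigma_s$ are at distance at most $\ell(s)$, and $\omega$ is increasing on an open interval containing $[0,d_g]$.
Hence for small $|s|$
\begin{equation}\label{touch}
	f(\sigma_s(L))-f(\sigma_s(0))\le c\,\omega(\ell(s)),
\end{equation}
with equality at $s=0$.
Both sides are smooth near $s=0$, whether or not $q$ is a cut point of $p$.

The first derivatives of the two sides of (\ref{touch}) agree at $s=0$.
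As $\ell'(0)=\langle\dot\sigma,V\rangle\big|_0^L$, this says
$$
	\bigl\langle\nabla f-c\,\omega'(L)\dot\sigma,\,V\bigr\rangle\Big|_0^L=0.
$$
The vectors $V(0)$ and $V(L)$ are arbitrary, so (\ref{order1}) follows.

Next we compare second derivatives.
The curves $s\mapsto\sigma_s(t)$ are geodesics, and therefore
\begin{equation}\label{second}
	\Hess f(V,V)\Big|_0^L\le c\,\omega''(L)\,\ell'(0)^2+c\,\omega'(L)\,\ell''(0).
\end{equation}
Let $E_1=\dot\sigma,E_2,\dots,E_n$ be a parallel orthonormal frame along $\sigma$.
For $V=(2t/L-1)E_1$ the variation prolongs $\sigma$ by $s$ at each end, so $\ell(s)=L+2s$.
For $V=E_i$ with $i\ge2$, the variation formulas give
$$
	\ell'(0)=0,\qquad \ell''(0)=-\int_0^LK(\dot\sigma,E_i)\,dt,
$$
where $K$ is the sectional curvature.
These $n$ vector fields form an orthonormal basis at $p$ and at $q$.
Summing (\ref{second}) over them gives (\ref{order2}).
\end{proof}

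\begin{corollary}\label{ode}
If $g$ is a nontrivial soliton (\ref{soliton}) and $\omega$ satisfies (\ref{omega}), then for some $L\in(0,d_g]$
$$
	4\omega''(L)-\gamma L\,\omega'(L)+2\gamma\,\omega(L)\ge0.
$$
\end{corollary}

\begin{proof}
Apply Proposition \ref{twopoint} to the potential function.
By (\ref{order1}), each of $|\nabla f|^2$ and $\langle\nabla f,\dot\sigma\rangle$ takes the same value at $p$ as at $q$.
Thus Lemma \ref{identity} and (\ref{order0}) give
$$
	\Delta f(q)-\Delta f(p)=-2\gamma c\,\omega(L),
$$
while (\ref{soliton}) gives
$$
	\int_0^L\Ric(\dot\sigma,\dot\sigma)\,dt=\gamma L-\langle\nabla f,\dot\sigma\rangle\Big|_0^L=\gamma L.
$$
Insert these in (\ref{order2}) and divide by $c$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $g$ by $\gamma g$, we may assume $\gamma=1$.
Suppose that $d_g^2<6$, and put
$$
	\omega(r)=18r-r^3+\varepsilon(1-r^2).
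$$
Since $\omega(0)=\varepsilon$ and $\omega'(r)=3(6-r^2)-2\varepsilon r$, we can fix $\varepsilon>0$ so small that (\ref{omega}) holds.
But
$$
	4\omega''-r\omega'+2\omega=-r(6-r^2)-6\varepsilon<0\quad\text{on }[0,d_g],
$$
contrary to Corollary \ref{ode}.
Hence $d_g^2\ge6$.
The second inequality in (\ref{bound}) holds because $6\cdot13^2=1014>100\pi^2$.
\end{proof}

\begin{remark}
Keep $\gamma=1$, and replace $18r-r^3$ by
$$
	\omega_0(r)=r-\frac18\int_0^r(r-t)^2e^{t^2/8}\,dt.
$$
Since $\omega_0'''=-\frac14e^{r^2/8}$, the function $h=4\omega_0''-r\omega_0'+2\omega_0$ satisfies $h(0)=h'(0)=0$ and $h''=4\omega_0''''-r\omega_0'''=0$.
So $h=0$.
Moreover
$$
	\omega_0'(r)=1-\sum_{k\ge1}\frac{x^k}{k!\,(2k-1)},\qquad x=\frac{r^2}8,
$$
decreases for $r>0$ and has a single positive zero $D$.
The proof above, with $\omega=\omega_0+\varepsilon(1-r^2)$, now gives $d_g\ge D$.
At $x=0.85$ the sum is at most
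$$
	x+\frac{x^2}6+\frac{x^3}{30(1-x/4)}<1,
$$
and therefore
$$
	D>\sqrt{6.8}>2(\sqrt2-1)\pi>\sqrt{2/3}\,\pi.
$$
The bound $d_g\ge D$ is not new.
It is the one implicit in the eigenvalue comparison theorem, and is discussed at the end of \cite[Section 4]{AN}.
\end{remark}

\end{document}
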